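\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Td}{\widetilde}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
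\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[A direct proof of partial Bergman kernel asymptotics]
{A direct proof of the boundary asymptotics of partial Bergman kernels
on $\R$-symmetric complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a relatively compact smooth domain in a complex manifold and let
$L$ be a positive line bundle. Assume that $M$ and $L$ are preserved by a
holomorphic $\R$-action which is CR-transversal to $\pr M$. Hsiao, Li and
Marinescu proved that the partial Bergman kernel of $L^k$ attached to a window
of high Fourier modes has a full asymptotic expansion up to the boundary.
We give a short proof of this theorem, with an explicit phase. The main point
is that the $\ddbar$-Neumann Laplacian has a spectral gap on these modes.
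The proof uses neither Szeg\H{o} kernels nor microlocal calculus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s-intro}

Let $(M',J)$ be a complex manifold of dimension $n$, let $M\Subset M'$ be a
connected open set with smooth boundary $X$, and let $(L,h^L)$ be a
holomorphic Hermitian line bundle on $M'$. We write $\Pi_k$ for the orthogonal
projection of $L^2(M,L^k)$ onto the holomorphic sections. For trivial $L$ and
strictly pseudoconvex $M$, the boundary singularity of the Bergman kernel is
described by the theorems of Fefferman~\cite{Fe74} and
Boutet de Monvel--Sj\"ostrand~\cite{BS76}. Much less is known about $\Pi_k$
near $X$ when $k\to\infty$ and the Levi form is arbitrary. Berman proved
holomorphic Morse inequalities with a boundary term~\cite{Be05} and found the
leading behavior of the kernel on certain pseudoconcave domains~\cite{Be10}.
Hsiao--Marinescu--Zhu~\cite{HMZ26} recently found the boundary scaling limit
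of the heat kernel under condition $Z(q)$.

In the presence of an $\R$-action, Hsiao--Li--Marinescu
\cite[Theorem 1.5]{HLM22} obtained a complete expansion for the part of
$\Pi_k$ that belongs to a window of Fourier modes. The purpose of this paper
is to give a direct proof of their theorem. We begin with its hypotheses.

\begin{assumption}\label{a-action}
(a) The group $\R$ acts on $M'$ by biholomorphisms $x\mapsto\eta\circ x$
which preserve $X$. If $T$ is the generator, then $JT$ is transversal to $X$
and points into $M$.

\noindent
(b) The action lifts holomorphically to $L$ and preserves $h^L$, and the
curvature $R^L$ is positive.
\end{assumption}

We fix an invariant Hermitian metric on $M'$, with volume form $dv$. Let
$\rho$ be the function near $X$ determined by $\rho|_X=0$ and $JT\rho=-1$,
and let $\cL=\pr\ddbar\rho|_{T^{1,0}X}$ be the Levi form. If $s$ is an
invariant holomorphic frame of $L$ and $|s|^2=e^{-2\phi}$, put $\mu=JT\phi$.
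This is the moment map, a global function (see Section~\ref{s-action}).
The CR curvature of $L$ is the form $R^L_X=R^L+2\mu\cL$ on $T^{1,0}X$.

\begin{assumption}\label{a-window}
We are given a bounded open interval $I\subset(0,\infty)$ such that, at every
point of $X$,
\[
R^L_X+2t\cL>0\ \text{ for } t\in\ol I,\qquad t+\mu>0\ \text{ for } t\in I.
\]
\end{assumption}

Let $P=-iT/k$, a self-adjoint operator on $L^2(M,L^k)$. For a real function
$\tau\in\cC^\infty_c(I)$, the \emph{partial Bergman projection} is
\[
\Pi_{k,\tau}:=\Pi_k\,\tau(P).
\]
We denote by $\Pi_{k,\tau}(x,y)$ its kernel with respect to $dv$, written in
the unitary frames $e^{k\phi}s^k$, and we put $\Delta_X=\{(x,x);\,x\in X\}$.

\begin{theorem}[Hsiao--Li--Marinescu]\label{t-main}
Suppose that Assumptions~\ref{a-action} and~\ref{a-window} hold.

{\rm(i)} The kernel of $\Pi_{k,\tau}$ is smooth on $\ol M\times\ol M$ and is
$O(k^{-\infty})$ on $(\ol M\times\ol M)\setminus\Delta_X$. In particular it
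is $O(k^{-\infty})$ on $M\times M$, and
$\Td\chi\,\Pi_{k,\tau}\hat\chi=O(k^{-\infty})$ on $\ol M\times\ol M$ if
$\Td\chi,\hat\chi\in\cC^\infty(\ol M)$ have disjoint supports.

{\rm(ii)} Let $s$ be an invariant holomorphic frame on an open set
$U\subset M'$ which meets $X$, and let $Y=U\cap\ol M$. Let
$\chi,\chi_1\in\cC^\infty_c(Y)$ with $\chi_1=1$ near $\supp\chi$. Then
\begin{equation}\label{e-main}
\chi_1(x)\Pi_{k,\tau}(x,y)\chi(y)
=\int_\R e^{ik\Psi(x,y,t)}b(x,y,t,k)\,dt+O(k^{-\infty})
\quad\text{on }Y\times Y.
\end{equation}
The phase $\Psi\in\cC^\infty(Y\times Y\times I)$ satisfies
\begin{equation}\label{e-phaseprop}
\begin{gathered}
\im\Psi\geq0,\qquad \im\Psi>0\ \text{ if }(x,y)\notin X\times X,\\
\Psi(x,y,t)=0\ \text{ if and only if }(x,y)\in\Delta_X,\\
d_x\Psi\neq0\ \text{ and }\ d_y\Psi\neq0\ \text{ whenever }x=y\in Y.
\end{gathered}
\end{equation}
The amplitude is a classical symbol $b\sim\sum_{j\geq0}k^{n+1-j}b_j(x,y,t)$,
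where $b$ and the $b_j$ are supported in a fixed compact subset of
$Y\times Y\times I$. For $x\in U\cap X$,
\begin{equation}\label{e-b0}
b_0(x,x,t)=(2\pi)^{-n}\chi(x)\,\tau(t)\;2\big(t+\mu(x)\big)\,|d\rho(x)|^2
\det(R^L_{X,x}+2t\cL_x).
\end{equation}
\end{theorem}

The phase is affine in $t$. Near each point of $\Delta_X$ one can take
\begin{equation}\label{e-phase}
i\Psi(x,y,t)=2t\Td\rho(x,y)+2\Td\phi_0(x,y)-\phi(x)-\phi(y).
\end{equation}
Here $\phi_0$ equals $\phi$ on $X$ and is constant along $JT$, and a tilde
denotes polarization (Section~\ref{s-notation}).

\begin{remark}\label{r-compare}
(i) The setting of \cite{HLM22} is $I=(\delta/4,2\delta)$, $\tau=\tau_\delta$,
and Assumption~\ref{a-window} is the condition imposed there on $\delta$.
The metric there is normalized so that $|d\rho|=1$ and $d\rho(JT)=-1$ on $X$.
The factor $2(t+\mu)$ appears there as $2i\varphi_1(x,d_x\Phi(x,x,t))$; see
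Remark~\ref{r-phi1}.

(ii) The formula for $b_0$ in \cite{HLM22} has $|\tau|^2$ in place of $\tau$.
Since $\Pi_{k,\tau}$ is linear in $\tau$, this is a misprint. The printed
formula is the one for $\tau(P)\Pi_k\tau(P)=\Pi_{k,\tau^2}$. The positivity
of $b_0(x,x,t)$ asserted there holds where $\chi(x)\tau(t)>0$,
by~\eqref{e-b0}.
\end{remark}

\subsection{The method}
No spectral gap for the $\ddbar$-Neumann Laplacian was available in
\cite{HLM22}, so the argument there goes through the boundary. It constructs
semi-classical Poisson operators on sections and on $(0,1)$-forms, applies
pseudodifferential calculus on $X$, imports the Szeg\H{o} kernel expansion of
\cite{HLM21,HHL}, and sums a series of complex Fourier integral operators.
We know of no other proof.

We prove the missing gap instead (Theorem~\ref{t-gap}). The divergence theorem
for $JT$ turns the Levi term of the Morrey--Kohn--H\"ormander formula into an
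interior term. On a Fourier mode $P=t$, this replaces $kR^L$ by
$k(R^L+2(t+\mu)\cL)$, which is positive by assumption. It then suffices to
write down an almost holomorphic, almost reproducing kernel. We do so on a
tube where the action is a translation, and push the result forward to $M$.
Besides textbook analysis, we quote only the Morrey--Kohn--H\"ormander formula
and H\"ormander's density lemma.

Several ingredients come from earlier work. The scheme of correcting a local
kernel by a $\ddbar$-estimate is that of
Berman--Berndtsson--Sj\"ostrand~\cite{BBS08}, and Section~\ref{s-local} is a
version of their local construction (see \cite{HS21} for another one).
Partial spectral gaps were introduced for the Kohn Laplacian in
\cite{HLM21,HHL}. Integration by parts is a familiar way to handle a Levi term
of the wrong sign; see for instance \cite{CH18}. Fourier modes and the
complexified action were used to study partial Bergman kernels on manifolds
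without boundary by Ross--Singer~\cite{RS17} and Zelditch--Zhou~\cite{ZZ16}.
The push-forward is a Poincar\'e series.

\section{Set up}\label{s-setup}

\subsection{Notations}\label{s-notation}
We put $m=n-1$ and fix a compact interval $K\subset I$ whose interior contains
$\supp\tau$. The letters $c,C$ denote positive constants independent of $k$.
We write $a\sim\sum_j k^{p-j}a_j$ if, for each $N$, the remainder after $N$
terms is $O(k^{p-N})$ with all derivatives.

A family $F_k$ is $O(k^{-\infty})$ \emph{on} an open subset of
$\ol M\times\ol M$ if all its derivatives are $O(k^{-N})$ for every $N$,
uniformly on compact subsets. These subsets may meet the boundary. In all
other estimates, $O(k^{-\infty})$ involves no derivatives. The inequality
$\norm F_{W^p}^2\leq C\norm F_{L^2}\norm F_{W^{2p}}$ on coordinate boxes and
Sobolev's embedding give the following.

\begin{lemma}\label{l-interp}
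Suppose that $F_k$ is $O(k^{-\infty})$ in $L^2_{\rm loc}$ of an open subset of
$\ol M\times\ol M$, and that each derivative of $F_k$ is locally bounded by
some power of $k$. Then $F_k=O(k^{-\infty})$ on this subset.
\end{lemma}

A function of $(z,z')$ is \emph{flat} if it vanishes to infinite order on
$z=z'$. It is \emph{almost holomorphic} if its $\ddbar_z$-derivatives are flat.
A \emph{polarization} of a smooth function $F(z)$ is a smooth $\Td F(z,z')$
such that $\Td F(z,z)=F(z)$ and $\ddbar_z\Td F$, $\pr_{z'}\Td F$ are flat.
This notion is independent of the holomorphic coordinates. It says that the
Taylor series of $\Td F$ in $z-z'$, at fixed $z'$, is
$\sum_\alpha\pr^\alpha F(z')(z-z')^\alpha/\alpha!$. So polarizations exist by
Borel's lemma, and are unique up to flat functions. If $\varphi$ is strictly
plurisubharmonic, Taylor's formula gives, near the diagonal,
\begin{equation}\label{e-diast}
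\varphi(z)+\varphi(z')-2\re\Td\varphi(z,z')\geq c|z-z'|^2.
\end{equation}

\subsection{Complex manifolds with $\R$-action}\label{s-action}
Pull-back by the action defines a unitary group $\cU_\eta$ on square
integrable $L^k$-valued forms on $M$. By Stone's theorem
$\cU_\eta=e^{ik\eta P}$, where $P$ is the closure of $-iT/k$ on forms smooth
on $\ol M$. For $\sigma\in\cC^\infty_c(\R)$ we have
\begin{equation}\label{e-calc}
\sigma(P)=\frac1{2\pi}\int_\R\hat\sigma(\eta)\,\cU_{\eta/k}\,d\eta.
\end{equation}
We say that $u$ \emph{has spectrum in} $K$ if $\one_K(P)u=u$. We always take
$\ddbar$ with its maximal domain. The operators $\ddbar$, $\ddbar^*$, $\Pi_k$
commute with the group, hence with bounded functions of $P$.

If $\nabla$ is the Chern connection of $L$, then $\nabla_T-T$ is
multiplication by $i\mu$ for a real invariant function $\mu$ on $M'$. Thus
\begin{equation}\label{e-kostant}
\nabla_T=ik(P+\mu)\quad\text{on sections of }L^k.
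\end{equation}
Near a point where $T\neq0$, the holomorphic vector field $T-iJT$ can be
straightened. We get holomorphic coordinates $(z,w)\in\C^m\times\C$ in which
the action is $w\mapsto w+\eta$, and an invariant holomorphic frame $s$. From
$\nabla s=-2\pr\phi\otimes s$ and $T\phi=0$ we recover $\mu=JT\phi$, and
$JT\mu=4\phi_{w\ol w}>0$. Hence $\mu$ \emph{is nondecreasing along the flow of}
$JT$.

Center such coordinates at a point of $X$. Then $M=\{\im w>\psi(z)\}$ and
$\rho=\psi(z)-\im w$. In particular $\rho$ is invariant. We use the real
coordinates $(z,\theta,r)$, where $\theta=\re w$ and $r=-\rho$. Then
$\phi=\phi(z,r)$, $\phi_0(z)=\phi(z,0)$ and
$dv=\nu(z,r)\,dA(z)\,d\theta\,dr$, with $dA$ the Lebesgue measure. Put
\[
\varphi_t(z)=t\psi(z)+\phi_0(z),\qquad
\ell_t(z,r)=\int_0^r\big(t+\mu(z,r_1)\big)\,dr_1,
\]
so that $t\im w+\phi=\varphi_t+\ell_t$. For $r\geq0$ we have $\ell_t\geq cr$
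if $t\in K$, and $\ell_t>0$ if $r>0$ and $t\in I$.

The fields $Z_j=\pr_{z_j}+2i\psi_{z_j}\pr_w$ span $T^{1,0}X$. Since
$\phi=\phi_0-\mu\rho+O(\rho^2)$, we have $2\pr\ddbar\phi_0=R^L_X$ on
$T^{1,0}X$. Therefore $H_t:=(2\pr_{z_j}\pr_{\ol z_l}\varphi_t)$ is the matrix
of $R^L_X+2t\cL$ in this frame, and $\varphi_t$ is strictly plurisubharmonic
for $t\in\ol I$. The Gram determinant of $Z_1,\dots,Z_m,\pr_w$ gives
$\nu=2^m|d\rho|^{-2}\det\langle Z_j|Z_l\rangle$ on $X$. Hence
\begin{equation}\label{e-det}
\det H_t(z)/\nu(z,0)=2^{-m}|d\rho|^2\det(R^L_X+2t\cL).
\end{equation}

\subsection{Holomorphic Fourier modes}\label{s-modes}
Let $\cH_k$ be the space of holomorphic sections in $L^2(M,L^k)$ with spectrum
in $K$.

\begin{lemma}\label{l-sup}
Every $u\in\cH_k$ is smooth on $\ol M$, and
$\norm u_{\cC^p(\ol M)}\leq C_pk^{n+p}\norm u$ in the unitary frames.
Moreover $\dim\cH_k\leq Ck^{2n}$.
\end{lemma}

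\begin{proof}
The weight $k\phi$ varies by $O(1)$ on a ball of radius $c/k$. So Cauchy's
inequalities give the estimate at points whose distance from $X$ is at least
$c/k$. Near $X$, write $u=fs^k$ and $e^Pu=f_1s^k$. The operator $P$ is bounded
on $\cH_k$, uniformly in $k$. Hence $\norm{e^Pu}\leq C\norm u$, and
$\eta\mapsto e^{ik\eta P}e^Pu$ is an entire function with values in $\cH_k$.
Its value at a point $(z,w)\in M$ is $f_1(z,w+\eta)s^k$ for small real $\eta$,
hence also for small $\eta$ with $\im\eta\geq0$. Taking $\eta=i/k$ gives
\[
f(z,w)=f_1(z,w+i/k).
\]
The point on the right has distance at least $c/k$ from $X$, so the first
assertion follows. For a finite orthonormal family $(u_j)$ in $\cH_k$, the
case $p=0$ gives $\sum|u_j(x)|^2\leq Ck^{2n}$. Integration over $M$ bounds the
dimension.
\end{proof}

We can therefore choose an orthonormal basis $(u_j)$ of $\cH_k$ with
$Pu_j=t_ju_j$, $t_j\in K$. If $\hat u_j$ is the coefficient of $u_j$ in the
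unitary frame, then
\begin{equation}\label{e-kernel}
\Pi_{k,\tau}(x,y)=\sum_j\tau(t_j)\,\hat u_j(x)\,\ol{\hat u_j(y)}.
\end{equation}
This kernel is smooth on $\ol M\times\ol M$, and each of its derivatives is
bounded by a power of $k$. The lemma also shows that $\Pi_{k,\tau}$ is
unchanged if, as in \cite{HLM22}, one defines $\Pi_k$ by the closure of the
holomorphic sections that are smooth on $\ol M$.

\begin{lemma}\label{l-decay}
On each compact subset of $M$ we have $|u_j|\leq Ce^{-ck}$, uniformly in $j$.
\end{lemma}

\begin{proof}
The flow $\gamma_r$ of $JT$ maps $\ol M$ into itself for $r\geq0$. The set
$\Omega=\bigcup_{r\geq0}\gamma_r(X)$ is open in $\ol M$. Since $u_j$ is
holomorphic, \eqref{e-kostant} gives
$\nabla_{JT}u_j=i\nabla_Tu_j=-k(t_j+\mu)u_j$. Now $t_j+\mu\geq c$ on $X$, and
$\mu$ is nondecreasing along the flow. Thus
\[
|u_j(\gamma_r(x))|\leq Ck^ne^{-ckr},\qquad x\in X,\ r\geq0.
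\]
This proves the lemma on $\Omega$, because a compact subset of $M$ misses
$\gamma_r(X)$ for small $r$. A point of $\ol\Omega\setminus\Omega$ is a limit
of points $\gamma_r(x)$ with $r\to\infty$, so $u_j$ vanishes there. Hence
$\Omega$ meets the connected set $M\setminus u_j^{-1}(0)$ in a nonempty, open
and closed subset. It follows that $u_j=0$ outside $\Omega$.
\end{proof}

\section{The partial spectral gap}\label{s-gap}

In this section, norms and adjoints are taken with respect to the invariant
K\"ahler metric $iR^L$. This changes the norms by bounded factors and does not
change $P$. A Hermitian form $A$ on $T^{1,0}M'$ acts on $(0,1)$-forms by
\[
\langle Af|f\rangle=\sum_{j,l}A(e_j,\ol e_l)
\big\langle f(\ol e_j)\,\big|\,f(\ol e_l)\big\rangle,
\]
where $(e_j)$ is an orthonormal frame. Let $\mathcal D$ be the space of
$L^k$-valued $(0,1)$-forms $f$ which are smooth on $\ol M$ and satisfy
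$\sum_j(e_j\rho)f(\ol e_j)=0$ on $X$. Put
$Q(f)=\norm{\ddbar f}^2+\norm{\ddbar^*f}^2$.

We use two classical facts, which hold on every smooth relatively compact
domain in a K\"ahler manifold. First, $\mathcal D$ is a dense subspace of
$\Dom\ddbar\cap\Dom\ddbar^*$ for the graph norm
(\cite[Proposition 2.1.1]{Ho65}, \cite[Lemma 3.5.1]{MM07}). Second, the
Morrey--Kohn--H\"ormander formula (\cite[Theorem 1.4.21]{MM07}, see also
\cite{MV15}) states that, for $f\in\mathcal D$,
\begin{equation}\label{e-mkh}
Q(f)=\norm{\nabla^{0,1}f}^2+\big((kR^L+\mathrm{Ric})f\,\big|\,f\big)
+\int_X\langle\pr\ddbar\rho\,f|f\rangle\,\frac{dS}{|d\rho|}.
\end{equation}
Here $\nabla$ is induced by the Chern and Levi-Civita connections. The
boundary integrand involves only the restriction $\cL$ of $\pr\ddbar\rho$ to
$T^{1,0}X$.

\begin{theorem}\label{t-gap}
For large $k$, every $(0,1)$-form $f\in\Dom\ddbar\cap\Dom\ddbar^*$ with
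spectrum in $K$ satisfies $Q(f)\geq ck\norm f^2$.
\end{theorem}

\begin{proof}
Choose $K'=[t_-,t_+]\subset I$ and $\sigma\in\cC^\infty_c((t_-,t_+))$ with
$\sigma=1$ on $K$. By \eqref{e-calc}, $\sigma(P)$ preserves $\mathcal D$, and
it is bounded for the graph norm. By density, it suffices to treat
$f\in\mathcal D$ with spectrum in $K'$.

We first extend the Levi form. Let
$\Lambda_0=\pr\ddbar\rho+C_1\,\pr\rho\wedge\ddbar\rho$. If $C_1$ is large,
Assumption~\ref{a-window} shows that $R^L+2(t+\mu)\Lambda_0$ is positive on
all of $T^{1,0}M'$ along $X$, for $t\in K'$. The same is then true in a collar
of $X$. Let $\Lambda=\kappa(\rho)\Lambda_0$, where $0\leq\kappa\leq1$ is a
cut-off supported in this collar with $\kappa(0)=1$. Then $\Lambda$ is
invariant and equals $\cL$ on $T^{1,0}X$. Since $R^L>0$, convexity gives
\[
A_t:=R^L+2(t+\mu)\Lambda\geq c\quad\text{on }\ol M,\qquad t\in K'.
\]
The operators $A_t$ commute with $P$. So on forms with spectrum in $K'$,
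\begin{equation}\label{e-convex}
R^L+2\Lambda(P+\mu)
=\frac{t_+-P}{t_+-t_-}\,A_{t_-}+\frac{P-t_-}{t_+-t_-}\,A_{t_+}\geq c.
\end{equation}

Next we move the boundary term inside. The outward normal component of $JT$ is
$-1/|d\rho|$. By the divergence theorem,
\[
\int_X\langle\Lambda f|f\rangle\,\frac{dS}{|d\rho|}
=-2\re(\Lambda\nabla_{JT}f\,|\,f)+O(\norm f^2).
\]
We have $\nabla_{JT}=i\nabla_T-i\nabla_{T+iJT}$, and $T+iJT$ has type $(0,1)$.
On forms, \eqref{e-kostant} holds up to an endomorphism independent of $k$.
Hence $\nabla_{JT}f=-k(P+\mu)f+O(|\nabla^{0,1}f|+|f|)$, and
\[
\int_X\langle\Lambda f|f\rangle\,\frac{dS}{|d\rho|}
=2k\big(\Lambda(P+\mu)f\,\big|\,f\big)
+O\big(\norm{\nabla^{0,1}f}\,\norm f+\norm f^2\big).
\]
We insert this in \eqref{e-mkh} and use \eqref{e-convex} to get
\[
Q(f)\geq\norm{\nabla^{0,1}f}^2+ck\norm f^2
-C\norm{\nabla^{0,1}f}\,\norm f-C\norm f^2\geq(ck-C')\norm f^2.\qedhere
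\]
\end{proof}

\begin{corollary}\label{c-hormander}
For large $k$, every section $g\in\Dom\ddbar$ with spectrum in $K$ satisfies
$\norm{g-\Pi_kg}\leq Ck^{-1/2}\norm{\ddbar g}$, in the original norms.
\end{corollary}

\begin{proof}
The left side is the distance from $g$ to $\Ker\ddbar$, so we may estimate it
in the K\"ahler norm. Let $f\in\Dom\ddbar^*$ be a $(0,1)$-form, and let $f_1$
be the orthogonal projection of $\one_K(P)f$ onto $\Ker\ddbar$. Then $f_1$ has
spectrum in $K$ and $\ddbar^*f_1=\one_K(P)\ddbar^*f$. By Theorem~\ref{t-gap},
\[
|(g\,|\,\ddbar^*f)|=|(\ddbar g\,|\,f_1)|
\leq Ck^{-1/2}\norm{\ddbar g}\,\norm{\ddbar^*f}.
\]
The sections $\ddbar^*f$ are dense in $(\Ker\ddbar)^\perp$, which proves the
claim.
\end{proof}

\section{Local reproducing kernels}\label{s-local}

We now work in $\C^m$, with the weights $\varphi=\varphi_t$ of
Section~\ref{s-action}. Put $\Td\varphi=\Td\varphi_t=t\Td\psi+\Td\phi_0$ and
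\[
E(z,z',t)=2\varphi(z)-2\ol{\Td\varphi(z,z')}.
\]
For $\varepsilon>0$, let
$\beta_0\in\cC^\infty_c((-3\varepsilon,3\varepsilon))$ be a cut-off equal to
$1$ on $[-2\varepsilon,2\varepsilon]$. The next result is a form of the local
theorem of \cite{BBS08}. We prove it in full, since we need a parameter and a
density that depends on $k$.

\begin{proposition}\label{p-local}
Let $\varepsilon$ be small and let
$\lambda(z,t,k)\sim\sum_jk^{-j}\lambda_j(z,t)$ with $\lambda_0>0$, for
$|z|\leq3\varepsilon$ and $t\in K$. There is a symbol
$a(z,z',t,k)\sim\sum_jk^{-j}a_j(z,z',t)$, with almost holomorphic $a_j$ and
$a_0(z,z,t)=\det H_t(z)/\lambda_0(z,t)$, such that
\[
\Big(\frac k\pi\Big)^m\int\beta_0(|z|)\,f(z)\,e^{-kE}\,\ol a\,\lambda\,dA(z)
=f(z')+O(k^{-\infty})\,e^{k\varphi(z')}.
\]
This holds uniformly for $t\in K$, $|z'|\leq\varepsilon$, and holomorphic $f$
on $\{|z|<3\varepsilon\}$ with $|f|\leq e^{k\varphi}$.
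\end{proposition}

\begin{proof}
Put $\zeta=z-z'$ and $\ddbar_l=\pr/\pr\ol z_l$, and write $\beta_0$ for
$\beta_0(|z|)$. By \eqref{e-diast},
$|fe^{-kE}|\leq e^{k\varphi(z')-ck|\zeta|^2}$. Since $f$ is holomorphic and
$|\zeta|\geq\varepsilon$ on $\supp d\beta_0$, integration by parts gives, for
smooth $A=(A_l)$,
\begin{equation}\label{e-parts}
\Big|\int\beta_0f\sum_l\ddbar_l(e^{-kE}A_l)\,dA(z)\Big|
\leq Ce^{k\varphi(z')-ck}\sup_{|\zeta|\geq\varepsilon}|A|.
\end{equation}

\emph{Step 1: division.} Every smooth function $h(z,z',t)$ can be written as
\begin{equation}\label{e-div}
h=\ol{h_0}+\sum_{j=1}^m\zeta_jh_j,
\end{equation}
with smooth $h_j$ and almost holomorphic $h_0$. Indeed, expand $h$ in
$\zeta,\ol\zeta$ at fixed $z'$. Assign to $\ol{h_0}$ the monomials which
contain no $\zeta_j$, and distribute the others among the terms $\zeta_jh_j$.
By Borel's lemma, \eqref{e-div} then holds up to a flat function $R$, and
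$R=\sum_j\zeta_j(\ol\zeta_jR/|\zeta|^2)$.

Every monomial in the Taylor series of $E$ contains some $\zeta_j$. So
$E=\sum_j\zeta_jE_j$ with smooth $E_j$. The matrix
$\Theta_{jl}=\ddbar_lE_j$ equals $H_t$ on the diagonal, hence is invertible
if $\varepsilon$ is small. Since $\ddbar_lE=\sum_j\zeta_j\Theta_{jl}$, each
$\zeta_j$ is a combination of the $\ddbar_lE$. Applying \eqref{e-div} to
$h/\lambda_0$, we can thus write every smooth $h$ as
\begin{equation}\label{e-div2}
h=\lambda_0\ol{h_0}+\sum_lA_l\,\ddbar_lE,
\qquad h_0\text{ almost holomorphic}.
\end{equation}

\emph{Step 2: the amplitude $\det\Theta$ is reproducing.} For $\xi\geq0$ let
\[
F(\xi)=\Big(\frac k\pi\Big)^m\int\beta_0f\,e^{-kE-k\xi|\zeta|^2}
\det(\Theta+\xi)\,dA(z).
\]
As $\xi\to\infty$, the Gaussian concentrates at $z'$ and $F(\xi)\to f(z')$.
Let $(C_{jl})$ be the cofactor matrix of
$\Theta+\xi=\big(\ddbar_l(E_j+\xi\ol\zeta_j)\big)$. As for any Jacobian matrix,
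$\sum_l\ddbar_lC_{jl}=0$. It follows that
\[
\pr_\xi\big(e^{-kE-k\xi|\zeta|^2}\det(\Theta+\xi)\big)
=\sum_l\ddbar_l\Big(e^{-kE-k\xi|\zeta|^2}\sum_j\ol\zeta_jC_{jl}\Big),
\]
since both sides equal
$e^{-kE-k\xi|\zeta|^2}\big(\tr(C_{jl})-k|\zeta|^2\det(\Theta+\xi)\big)$.
By \eqref{e-parts},
\[
|F'(\xi)|\leq Ck^m(1+\xi)^me^{-k\xi\varepsilon^2}e^{k\varphi(z')-ck}.
\]
Hence $F(0)=f(z')+O(k^{-\infty})e^{k\varphi(z')}$.

\emph{Step 3: recursion.} By \eqref{e-div2} we can choose, in turn, almost
holomorphic $a_j$ and smooth $A^j=(A^j_l)$ such that
\[
\lambda_0\ol{a_j}+\sum_lA^j_l\,\ddbar_lE=
\begin{cases}
\det\Theta,&j=0,\\
\sum_l\ddbar_lA^{j-1}_l-\sum_{p=1}^j\lambda_p\ol{a_{j-p}},&j\geq1.
\end{cases}
\]
On the diagonal $\ddbar_lE=0$, which gives the stated value of $a_0$. Let $a$
be an asymptotic sum of the $k^{-j}a_j$. Then for every $N$,
\[
\lambda\ol a-\det\Theta
=\frac1k\,e^{kE}\sum_l\ddbar_l\Big(e^{-kE}\sum_{j<N}k^{-j}A^j_l\Big)
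+O(k^{-N}).
\]
The proposition follows from \eqref{e-parts} and Step 2.
\end{proof}

\section{Bergman kernel asymptotics}\label{s-bergman}

\subsection{The kernel near a boundary point}\label{s-near}
Fix a point of $X$, an invariant holomorphic frame $s$ near it, and
coordinates as in Section~\ref{s-action}. For small $\varepsilon$, consider
the infinite tube
\[
\cT=\{(z,\theta,r);\ |z|<3\varepsilon,\ \theta\in\R,\ 0\leq r<3\varepsilon\}
\]
and its subset $V=\{|z|,|\theta|,r<\varepsilon\}$, which we regard as an open
subset of $\ol M$. The map
\[
q:\cT\to\ol M,\qquad q(z,\theta,r)=\theta\circ(z,0,r),
\]
is equivariant, and it is the coordinate map for $|\theta|<3\varepsilon$.
Hence it is holomorphic, and it is injective on every slab of width
$6\varepsilon$ in $\theta$. The frame $s$ extends to an invariant frame of
$q^*L$, and our formulas for $\phi$ and $dv$ hold on all of $\cT$. We identify
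sections with their coefficients in the frame $e^{k\phi}s^k$.

For $x=(z,\theta,r)\in\cT$ and $y=(z',\theta',r')\in V$, the phase
\eqref{e-phase}, with $\Td\rho=\Td\psi(z,z')+\frac i2(w-\ol{w'})$, is
\begin{equation}\label{e-psi}
\Psi=t(\theta-\theta')
+i\big(\varphi_t(z)+\varphi_t(z')-2\Td\varphi_t(z,z')\big)
+i\ell_t(z,r)+i\ell_t(z',r').
\end{equation}
By \eqref{e-diast}, for $t\in I$,
\begin{equation}\label{e-impsi}
\im\Psi\geq c|z-z'|^2+\ell_t(z,r)+\ell_t(z',r').
\end{equation}
Put $D=|z-z'|+|\theta-\theta'|+r+r'$. The derivative
$\pr_t\Psi=\theta-\theta'+O(|z-z'|+r+r')$ does not depend on $t$, and
\begin{equation}\label{e-D}
D\leq C\big(|\pr_t\Psi|+(\im\Psi)^{1/2}\big),\qquad t\in K.
\end{equation}
For a smooth function $h(t)$ supported in $K$, integration by parts in $t$
bounds $|\int e^{ik\Psi}h\,dt|$ by
$C_N\norm h_{\cC^N}(1+k|\pr_t\Psi|)^{-N}\max_Ke^{-k\im\Psi}$. With
\eqref{e-D}, this gives
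\begin{equation}\label{e-basic}
\Big|\int e^{ik\Psi}h\,dt\Big|\leq C_N\norm h_{\cC^N}(1+\sqrt k\,D)^{-N}.
\end{equation}

The density to which we apply Proposition~\ref{p-local} is
\[
\lambda(z,t,k)=k\int_0^\infty\beta_0(r)\,e^{-2k\ell_t(z,r)}\,\nu(z,r)\,dr.
\]
Since $\pr_r\ell_t=t+\mu\geq c$, repeated integration by parts in $r$ gives
$\lambda\sim\sum k^{-j}\lambda_j$, with $\lambda_0=\nu/(2(t+\mu))|_{r=0}$.
Let $a$ be the resulting symbol, and put
\begin{equation}\label{e-G}
G_y(x)=\frac{k^{n+1}}{2\pi^n}\int_\R e^{ik\Psi(x,y,t)}\,\tau(t)\,
a(z,z',t,k)\,dt.
\end{equation}
By \eqref{e-det}, the leading coefficient $\tau a_0/(2\pi^n)$ equals, on
$\Delta_X$, the right side of \eqref{e-b0} with $\chi=1$.

\begin{proposition}\label{p-near}
We have $\Pi_{k,\tau}(x,y)=G_y(x)+O(k^{-\infty})$ on $V\times V$, and
$\Pi_{k,\tau}(x,y)=O(k^{-\infty})$ on $(\ol M\times V)\setminus\Delta_X$.
\end{proposition}

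\begin{proof}
For a section $F$ over $\cT$, let $q_*F(x)=\sum_{q(x_1)=x}F(x_1)$. Cutting
$\cT$ into slabs, we see that $|F|\leq(1+|\theta|)^{-2}$ implies
$\norm{q_*F}\leq C$ and $(u\,|\,q_*F)_M=(q^*u\,|\,F)_\cT$ for bounded $u$.
Also $q_*$ commutes with the action. Put $\beta=\beta_0(|z|)\beta_0(r)$ and
\[
B_y=q_*(\beta G_y),\qquad y\in V.
\]
By \eqref{e-basic}, $\beta G_y$ and its derivatives decrease rapidly in
$\theta$. A partition of unity in $\theta$ then shows that
$B_y\in\Dom\ddbar$ and $\ddbar B_y=q_*\ddbar(\beta G_y)$. We prove three
properties of $B_y$, uniformly in $y$.

\emph{(a) $B_y$ has spectrum in $K$.} The section $\beta G_y$ is a
superposition of the functions $e^{ikt\theta}$ with $t\in\supp\tau$. Let
$\sigma$ be smooth, supported in $K$, and equal to $1$ on $\supp\tau$. Then
the operator \eqref{e-calc} fixes $\beta G_y$. It commutes with $q_*$, so
$\sigma(P)B_y=B_y$.

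\emph{(b) $\norm{\ddbar B_y}=O(k^{-\infty})$.} By \eqref{e-phase},
$i\Psi+\phi(x)$ is the sum of $2\Td\varphi_t(z,z')$ and a holomorphic function
of $x$. Hence $\ddbar(\beta G_y)$ has the form \eqref{e-G}, with $a$ replaced
by
\[
a\,\ddbar\beta+\beta\,\ddbar_za+2k\beta a\,\ddbar_z\Td\varphi_t.
\]
This amplitude and its $t$-derivatives are $O(kD^N+k^{-N})$ for every $N$.
Indeed, $D\geq\varepsilon$ on $\supp d\beta$, and $\Td\varphi_t$ and the $a_j$
are almost holomorphic. By \eqref{e-basic},
$|\ddbar(\beta G_y)|\leq O(k^{-\infty})(1+|\theta|)^{-2}$, which proves (b).

\emph{(c) $(u_j\,|\,B_y)=\tau(t_j)\hat u_j(y)+O(k^{-\infty})$, uniformly in
$j$.} Since $u_j$ is holomorphic and $Pu_j=t_ju_j$, we have
$q^*u_j=f(z)e^{ikt_jw}s^k$ with $f$ holomorphic. Thus on $\cT$,
\[
\hat u_j=f(z)\,e^{ikt_j\theta-k\varphi_{t_j}(z)-k\ell_{t_j}(z,r)}.
\]
Lemma~\ref{l-sup} at $r=0$ gives $|f|\leq Ck^ne^{k\varphi_{t_j}}$. In
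$(q^*u_j\,|\,\beta G_y)_\cT$ we first integrate over $\theta\in\R$. By Fourier
inversion, this sets $t=t_j$ and yields the factor $2\pi/k$. The integral over
$r$ then yields $\lambda/k$. Therefore, with $t=t_j$,
\[
(u_j\,|\,B_y)=\tau(t)\,e^{ikt\theta'-k\varphi_t(z')-k\ell_t(z',r')}
\Big(\frac k\pi\Big)^m\int\beta_0(|z|)\,f\,e^{-kE}\,\ol a\,\lambda\,dA(z).
\]
Since $\ell_t\geq0$, Proposition~\ref{p-local} gives (c).

By (a), (b) and Corollary~\ref{c-hormander},
$\norm{B_y-\Pi_kB_y}=O(k^{-\infty})$. By (a),
$\Pi_kB_y=\sum_j(B_y\,|\,u_j)u_j$, and the sum has $O(k^{2n})$ terms. So (c)
and \eqref{e-kernel} give
\[
\norm{\Pi_{k,\tau}(\cdot,y)-B_y}=O(k^{-\infty}).
\]
By \eqref{e-basic}, the part of $\cT$ where $D$ exceeds any fixed positive
number contributes $O(k^{-\infty})$ to $B_y$ in $L^2$. This applies in
particular to the part where $|\theta|\geq2\varepsilon$. Both assertions
therefore hold in $L^2_{\rm loc}$. The derivatives of $\Pi_{k,\tau}(x,y)$ and
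$G_y(x)$ are bounded by powers of $k$, so Lemma~\ref{l-interp} completes the
proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t-main}}
By \eqref{e-kernel} and Lemmas~\ref{l-interp}, \ref{l-sup} and~\ref{l-decay},
the kernel is $O(k^{-\infty})$ on $\ol M\times M$. Together with
Proposition~\ref{p-near}, this proves (i). If $Y$ lies in one of the sets $V$,
the same proposition proves (ii). Indeed, \eqref{e-phaseprop} then follows
from \eqref{e-psi}, \eqref{e-impsi} and $\pr_\theta\Psi=-\pr_{\theta'}\Psi=t>0$.
It remains to patch these local formulas when $U$ is arbitrary.

Cover $U\cap X$ by sets $V_j\subset Y$, $j\geq1$, as in Section~\ref{s-near},
using the given frame $s$. Take each $4\varepsilon_j$ smaller than all periods
of the action on $X$. Let $\Psi_j$ and $b^{(j)}$ be the phase and the
amplitude in \eqref{e-G}. Choose a locally finite partition of unity
$(\kappa_j)_{j\geq0}$ on $Y\times Y$, with $\kappa_0=0$ near $\Delta_X$ and
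$\supp\kappa_j\subset V_j\times V_j$ for $j\geq1$. Choose also a function
$F>0$ on $\ol M$ without critical points. For instance, take a Morse function
on a slightly larger domain and move its critical points out of $\ol M$ by a
diffeomorphism. Put
\[
\Psi=i\kappa_0\cdot\big(F(x)+F(y)\big)+\sum_{j\geq1}\kappa_j\Psi_j.
\]

We check \eqref{e-phaseprop}. The statements on $\im\Psi$ and the vanishing on
$\Delta_X$ hold term by term. Suppose $\Psi(x,y,t)=0$. Then $\kappa_0(x,y)=0$.
For each $j$ with $\kappa_j(x,y)>0$, \eqref{e-impsi} shows that
$x=\eta_j\circ y\in X$ with $|\eta_j|<2\varepsilon_j$, and $\Psi_j=t\eta_j$.
By the choice of the $\varepsilon_j$, the $\eta_j$ coincide. So they vanish,
and $x=y\in X$. Finally, on the diagonal all $\Psi_j$ are purely imaginary,
and so
\[
\re d_x\Psi(T)=-\re d_y\Psi(T)=(1-\kappa_0)\,t.
\]
This is nonzero unless $\kappa_0=1$, in which case $d_x\Psi=d_y\Psi=i\,dF\neq0$.

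By \eqref{e-phase} and the uniqueness of polarizations, all $\Psi_j$ have the
same Taylor series along $\Delta_X$. Thus $\Psi-\Psi_j=O(D^N)$ for every $N$,
and likewise for the $t$-derivative. Hence \eqref{e-D} holds for $\Psi$ near
$\Delta_X$. As $\Psi$ is affine in $t$ and $\im\Psi\geq0$, so does
\eqref{e-basic}. Let $\kappa$ be a cut-off equal to $1$ near $\Delta_X$, and
supported so close to it that these estimates apply to each term of the finite
sum
\[
b=\chi_1(x)\chi(y)\,\kappa\sum_{j\geq1}\kappa_j\,b^{(j)}.
\]
By (i) and Proposition~\ref{p-near}, \eqref{e-main} holds with the phase
$\Psi_j$ in the $j$-th term. Replacing $\Psi_j$ by $\Psi$ changes this term by
$O(k^{-\infty})$ uniformly. Indeed, where $D\geq k^{-1/3}$ both integrals are
$O(k^{-\infty})$ by \eqref{e-basic}, and where $D\leq k^{-1/3}$ we have
$k(\Psi-\Psi_j)=O(k^{-\infty})$. Lemma~\ref{l-interp} now gives
\eqref{e-main}. Formula \eqref{e-b0} holds because it holds in each chart.
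\qed

\begin{remark}\label{r-phi1}
Let $\Phi$ be the restriction of \eqref{e-psi} to $X\times X$. In the
coordinates of Section~\ref{s-near},
\[
\Psi=\Phi-i(t+\mu(x))\rho(x)-i(t+\mu(y))\rho(y)+O\big(\rho(x)^2+\rho(y)^2\big).
\]
The coefficient $-i(t+\mu)$ is the quantity $\varphi_1(x,d_x\Phi(x,x,t))$ of
\cite{HLM22}. To see this, let $e_1,\dots,e_m$ be an orthonormal frame of
$T^{1,0}X$. For a real covector $\xi$ on $X$, the definition given there reads
\[
\big(i\varphi_1(x,\xi)\big)^2=\big(\xi(T)+\mu\big)^2
+2\sum_{j=1}^m\big|(\xi-i\,d\phi)(\ol e_j)\big|^2,\qquad i\varphi_1\geq0.
\]
For $\xi=d_x\Phi(x,x,t)$ we have $\xi(T)=t$. The sum vanishes because
$i\Psi+\phi(x)$ is almost holomorphic in $x$. Hence $2i\varphi_1=2(t+\mu)$, as
claimed in Remark~\ref{r-compare}.
\end{remark}

\end{document}
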